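\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\numberwithin{equation}{section}

\begin{document}

\title[Metric limits of K\"ahler metrics]{Metric limits of K\"ahler metrics with scalar curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all uniform limits of distance functions of K\"ahler metrics with almost nonnegative scalar curvature in a fixed K\"ahler class on a Calabi-Yau manifold of complex dimension $n\geq 3$. They are exactly the intrinsic pseudometrics bounded above by the Ricci-flat distance. In particular, Gromov-Hausdorff stability of the torus rigidity theorem fails in the K\"ahler category, even for uniformly equivalent metrics. The construction works on every compact K\"ahler manifold of dimension $n\geq 3$, and it shows that every Riemannian distance on $\mathbb{CP}^n$ is a uniform limit of K\"ahler distances of positive scalar curvature. For $n\geq 2$, we obtain the same classification for K\"ahler metrics in a fixed class whose volume forms converge uniformly to a smooth volume form.
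\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Schoen-Yau \cite{SY} and Gromov-Lawson \cite{GL}, a metric of nonnegative scalar curvature on a torus is flat. Gromov \cite{G} asked in what sense this rigidity is stable, that is, what happens to a sequence of metrics satisfying
\begin{equation}\label{almost}
R(g_j)\geq -\epsilon_j, \qquad \epsilon_j\rightarrow 0 .
\end{equation}
We refer to \cite{So} for conjectures in this direction. Lower bounds on the scalar curvature survive $C^0$-convergence of the metric tensors \cite{G, B}, but distance functions behave much worse. Lee-Naber-Neumayer \cite{LNN} constructed metrics satisfying (\ref{almost}) in real dimension at least $4$ with short cuts along curves. Lee-Topping \cite{LT} used these to show that every metric conformal to the round sphere is a limit, in the sense of distances, of metrics of positive scalar curvature. Short cuts in dimension $3$ were constructed by Kazaras-Xu \cite{KX}.

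These examples are built from warped products and are not K\"ahler. A K\"ahler metric in a fixed class is determined by a single function, and one might expect more rigidity. Chu-Lee \cite{CL} proved that noncollapsing K\"ahler metrics on a complex torus satisfying (\ref{almost}) subconverge weakly to a flat metric. Moreover, an $L^p$ bound on the volume form, with $p>1$, already gives Gromov-Hausdorff precompactness without any curvature assumption \cite{K, Li, GPSS}. These results leave open whether the distance functions converge to the flat one and, if they do not, what the limits are. In the noncompact setting, Merkel \cite{M} recently showed that the positive mass theorem for K\"ahler manifolds is not Gromov-Hausdorff stable, by examples whose pointed limit is a half-line.

This paper identifies all the limits, on tori and on every other Calabi-Yau manifold of dimension at least $3$. Manifolds are connected and $n$ is the complex dimension. For a K\"ahler metric $\omega$ we write $d_\omega$ for the distance, $L_\omega$ for the length of curves, and $R(\omega)=\tr_\omega \Ric(\omega)$ for the scalar curvature, which is half of the Riemannian one.

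Let $(X,\omega)$ be a compact K\"ahler manifold. We call a continuous pseudometric $d$ on $X$ {\em intrinsic} if for all $p,q\in X$ and $\delta>0$ there are points $p=x_0,x_1,\dots,x_N=q$ with
\begin{equation}\label{chain}
d_\omega(x_i,x_{i+1})\leq \delta, \qquad \sum_{i=0}^{N-1} d(x_i,x_{i+1})\leq d(p,q)+\delta .
\end{equation}
This notion does not depend on $\omega$. We set
$$\cD(\omega)=\{\, d \ |\ d \textnormal{ is an intrinsic pseudometric on } X \textnormal{ and } d\leq d_\omega \,\},$$
and we write $X/d$ for the compact metric space associated to $d$. The set $\cD(\omega)$ contains $d=0$ and the distance of every Riemannian or reversible Finsler metric bounded above by $\omega$. It also contains the pseudometric obtained from $d_\omega$ by collapsing any closed connected set. Thus $X/d$ can be a point, a non-K\"ahler Riemannian manifold, or a topological sphere.

\begin{theorem}\label{main1}
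Let $(X,\omega)$ be a compact Ricci-flat K\"ahler manifold of dimension $n\geq 3$. For a function $d$ on $X\times X$, the following are equivalent.
\begin{enumerate}
\item There are K\"ahler metrics $\omega_j\in[\omega]$ and $\epsilon_j\rightarrow 0$ such that $R(\omega_j)\geq -\epsilon_j$ and $d_{\omega_j}\rightarrow d$ uniformly.
\item $d\in \cD(\omega)$.
\end{enumerate}
\end{theorem}

No bound on the potentials or on the volume forms is assumed. If the volume forms are bounded in $L^p$, the theorem accounts for all Gromov-Hausdorff limits.

\begin{corollary}\label{cor1}
Let $(X,\omega)$ be as in Theorem \ref{main1} and let $1<p<\infty$. The Gromov-Hausdorff limits of sequences of K\"ahler metrics $\omega_j\in[\omega]$ with
$$R(\omega_j)\geq -\epsilon_j, \qquad \epsilon_j\rightarrow 0, \qquad \sup_j \|\omega_j^n/\omega^n\|_{L^p(X,\omega)}<\infty$$
are, up to isometry, exactly the spaces $X/d$ with $d\in\cD(\omega)$.
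\end{corollary}

The existence part of Theorem \ref{main1} has nothing to do with the Ricci-flat condition. It is a special case of the next theorem, which is the main construction of the paper.

\begin{theorem}\label{main2}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\geq 3$ and let $d\in\cD(\omega)$. There are K\"ahler metrics $\omega_j=\omega+\ddbar\varphi_j$ with the following properties.
\begin{enumerate}
\item $d_{\omega_j}\rightarrow d$ uniformly on $X\times X$.
\item $R(\omega_j)\geq R(\omega)-1/j$ at every point.
\item $\varphi_j\rightarrow 0$ in $C^1$, $\omega_j\rightarrow\omega$ in $L^p$ for all $p<\infty$, and $R(\omega_j)\rightarrow R(\omega)$ in $L^q$ for all $1\leq q<n-\frac12$.
\item If $d\geq c\,d_\omega$ for some $c>0$, then $K^{-1}\omega\leq\omega_j\leq K\omega$ with $K=K(n,c)$.
\end{enumerate}
Conversely, if K\"ahler metrics $\omega_j$ converge to $\omega$ as currents and $d_{\omega_j}\rightarrow d$ uniformly, then $d\in\cD(\omega)$.
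\end{theorem}

By (4), stability is not restored by assuming uniform bounds on Sobolev constants, isoperimetric constants or volume ratios. We also obtain a K\"ahler counterpart of the theorem of Lee-Topping, with no restriction on the conformal class of the limit.

\begin{corollary}\label{cor2}
Let $X$ be a compact K\"ahler manifold of dimension $n\geq 3$ and let $g$ be any Riemannian metric on $X$. Then $d_g$ is a uniform limit of distance functions of K\"ahler metrics $\omega_j$ with $R(\omega_j)\geq -1/j$. If $X$ admits a K\"ahler metric of positive scalar curvature, for instance if $X=\mathbb{CP}^n$, then the $\omega_j$ can be chosen uniformly equivalent, in one K\"ahler class, and with $R(\omega_j)>0$.
\end{corollary}

The same method applies to Yau's solution of the Calabi conjecture \cite{Y}. It shows that the distance function depends discontinuously on the volume form in the $C^0$-topology, and it describes the discontinuity exactly. Here surfaces are allowed.

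\begin{theorem}\label{main3}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\geq 2$. A function $d$ on $X\times X$ belongs to $\cD(\omega)$ if and only if there are K\"ahler metrics $\omega_j\in[\omega]$ such that $\omega_j^n/\omega^n\rightarrow 1$ and $d_{\omega_j}\rightarrow d$, both uniformly.
\end{theorem}

The idea of shortening a network of curves at almost no cost in scalar curvature comes from \cite{LNN, LT}. Our contribution has two parts. The first is to shorten a curve by a K\"ahler potential. To leading order, a potential $u$ changes the scalar curvature by $-\frac14\Delta^2u$, and it changes the length of a curve $\gamma$ through its second derivative in the normal direction $J\gamma'$. The normal space has dimension $m=2n-1$. When $m\geq 5$, the pure second derivatives of the fundamental solution $|x|^{4-m}$ of $\Delta^2$ change sign, and so the length can go down while the scalar curvature goes up. The second part is a rule for selecting the curves to be shortened. It produces any prescribed $d\in\cD(\omega)$, however irregular.

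When $n=2$ the fundamental solution of $\Delta^2$ on the normal space is the concave function $-|x|/8\pi$, and our construction breaks down. We do not determine the limits under a scalar curvature bound on surfaces.

The paper is organized as follows. Section 2 contains the shortening construction, the selection rule and the proof of Theorem \ref{main2}. In section 3 we change the local model and obtain Theorem \ref{main3}. In section 4 we show that (\ref{almost}) forces $L^1$-convergence to the Ricci-flat metric, and we deduce Theorem \ref{main1} and the two corollaries.

\section{Proof of Theorem \ref{main2}}

Throughout this section $n\geq 3$ and $m=2n-1\geq 5$, unless stated otherwise. The Riemannian metric of a K\"ahler form $\omega'$ is $\omega'(\cdot,J\cdot)$. If $\nabla$ and $\Delta$ are its Levi-Civita connection and Laplacian, then
\begin{equation}\label{hess}
\begin{gathered}
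\ddbar u(v,Jv)=\tfrac12\big(\nabla^2u(v,v)+\nabla^2u(Jv,Jv)\big),\\
\tr_{\omega'}\ddbar u=\tfrac12\Delta u .
\end{gathered}
\end{equation}
An {\em arc} is a smoothly embedded compact interval.

We start with the model function on the normal space. Let $\br{x}=(1+|x|^2)^{1/2}$ for $x\in\mathbb{R}^m$, and let $\Delta_0$ be the Euclidean Laplacian.

\begin{lemma}\label{model}
There is a smooth function $V$ on $\mathbb{R}^m$ such that
$$-\Delta_0^2V\geq \br{x}^{-3}, \qquad \partial_1^2V(0)=-1, \qquad |D^kV|\leq C(m)\br{x}^{1-k}\quad (0\leq k\leq 4).$$
\end{lemma}

\begin{proof}
We have $\Delta_0\br{x}^s=s(s+m-2)\br{x}^{s-2}-s(s-2)\br{x}^{s-4}$. Using this twice gives
\begin{eqnarray*}
-\Delta_0^2\br{x}&=&(m-1)(m-3)\br{x}^{-3}+6(m-3)\br{x}^{-5}+15\br{x}^{-7},\\
\Delta_0^2\br{x}^{4-m}&=&m(m-4)(m^2-4)\br{x}^{-m-4}.
\end{eqnarray*}
Let $e_1$ be the first basis vector. At the origin, $\partial_1^2\br{x}=1$ and
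$$\partial_1^2\br{x-e_1}^{4-m}=b:=(m-4)^2\,2^{-m/2}>0 .$$
Hence $V=\br{x}-2b^{-1}\br{x-e_1}^{4-m}$ has the required properties.
\end{proof}

Next we expand the scalar curvature. All norms and derivatives in the following lemma refer to $\omega'$.

\begin{lemma}\label{expand}
Let $\omega'$ and $\omega''=\omega'+\ddbar u$ be K\"ahler metrics with $\frac12\omega'\leq\omega''\leq 2\omega'$. Then
$$\Big|R(\omega'')-R(\omega')+\tfrac14\Delta^2u\Big|\leq C(n)\Big(|\nabla^2u||\nabla^4u|+|\nabla^3u|^2+|\Ric||\nabla^2u|\Big).$$
\end{lemma}

\begin{proof}
View $\ddbar u$ as a Hermitian endomorphism $h$. Since $J$ is parallel, $|\nabla^kh|\leq C(n)|\nabla^{k+2}u|$. Let $F=\log\det(I+h)$, so that
$$R(\omega'')=\tr_{\omega''}\big(\Ric(\omega')-\ddbar F\big).$$
Differentiating $F$ twice gives
$$\nabla^2F=\nabla^2(\tr h)+O\big(|h||\nabla^2h|+|\nabla h|^2\big).$$
Replacing $\tr_{\omega''}$ by $\tr_{\omega'}$ costs $O\big(|h|(|\Ric|+|\nabla^2F|)\big)$. The lemma follows from (\ref{hess}).
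\end{proof}

Our perturbations will be large only near an arc, and so they cannot increase distances in the limit.

\begin{lemma}\label{upper}
Let $n\geq 2$, let $\gamma\subset X$ be an arc, and let $\omega_\rho\leq 2\omega'$ be K\"ahler metrics converging to $\omega'$ locally uniformly on $X\setminus\gamma$ as $\rho\rightarrow 0$. Then for any $\tau>0$ we have $d_{\omega_\rho}\leq d_{\omega'}+\tau$ on $X\times X$ for all small $\rho$.
\end{lemma}

\begin{proof}
Choose a finite set in $X\setminus\gamma$ which is $\epsilon$-dense in $(X,\omega')$. By general position, any two of its points $p,q$ are joined by a smooth path in $X\setminus\gamma$ of $\omega'$-length at most $d_{\omega'}(p,q)+\epsilon$. The lengths of these finitely many paths converge as $\rho\rightarrow 0$. Since $d_{\omega_\rho}\leq\sqrt2\,d_{\omega'}$, we get $d_{\omega_\rho}\leq d_{\omega'}+6\epsilon$ for small $\rho$.
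\end{proof}

Fix exponents $1\leq p<\infty$ and $1\leq q<n-\frac12$. For K\"ahler metrics $\omega'$ and $\omega''=\omega'+\ddbar u$, define
\begin{eqnarray*}
E(\omega',u)&=&\|u\|_{C^1}+\|\ddbar u\|_{L^p}+\|R(\omega'')-R(\omega')\|_{L^q}\\
&&+\ \sup_X\big(R(\omega')-R(\omega'')\big)_+ ,
\end{eqnarray*}
where the norms are taken with respect to the fixed metric $\omega$. This error is subadditive:
\begin{equation}\label{subadd}
E(\omega',u+v)\leq E(\omega',u)+E(\omega'+\ddbar u,v).
\end{equation}

The following lemma is the main local estimate. The point is that $\eta$ depends only on the dimension.

\begin{lemma}\label{step}
There is $\eta=\eta(n)\in(0,1)$ with the following property. Let $\omega'$ be a K\"ahler metric, $\gamma$ an arc, $U$ an open neighborhood of $\gamma$, and $\tau>0$. Then there is $u\in C_c^\infty(U)$ such that $\omega''=\omega'+\ddbar u$ satisfies
$$\tfrac12\omega'\leq\omega''\leq 2\omega', \qquad L_{\omega''}(\gamma)\leq (1-\eta/2)^{1/2}L_{\omega'}(\gamma)+\tau,$$
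$$d_{\omega''}\leq d_{\omega'}+\tau, \qquad E(\omega',u)\leq\tau .$$
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by $\omega'$-arclength $t\in[0,\ell]$. Choose an orthonormal normal frame $e_1,\dots,e_m$ along $\gamma$ with $e_1=J\gamma'$. The map
$$(t,x)\mapsto\exp_{\gamma(t)}\Big(\sum x_ae_a\Big), \qquad |x|<r,$$
gives smooth coordinates on a tube, and in these coordinates the metric is the Euclidean one up to $O(|x|)$. We take $r\leq\frac12$ so small that the tube lies in $U$ and the two metrics agree on it up to a factor $2$.

Let $\zeta\in C_c^\infty((0,\ell))$ satisfy $0\leq\zeta\leq 1$, with $\zeta=1$ outside a set of length $\tau/2$. Let $\beta(x)$ be a cut-off function with compact support in $\{|x|<r\}$ and equal to $1$ on $\{|x|\leq r/2\}$. For $0<\rho\leq\frac12$, set
$$V_\rho(x)=\rho^2V(x/\rho), \qquad w=\zeta(t)^4\beta(x)V_\rho(x), \qquad \sigma=(\rho^2+|x|^2)^{1/2}.$$
We will take $u=\eta w$ with $\rho$ small. The constants $C_1,C_2$ below depend only on $n$. The constant $C'$ may change from line to line and may depend on all the data, but not on $\rho$.

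\medskip
\noindent{\bf Step 1.} We claim that on the tube
\begin{eqnarray}
|\nabla^kw|&\leq&\rho\,\sigma^{1-k}\big(C_1\zeta^4+C'\sigma^4\big), \qquad 0\leq k\leq 4, \label{der}\\
-\Delta^2w&\geq&\tfrac12\zeta^4\rho\,\sigma^{-3}-C'\rho . \label{bilap}
\end{eqnarray}
By Lemma \ref{model},
$$|D^kV_\rho|\leq C(m)\rho\,\sigma^{1-k}, \qquad -\Delta_0^2V_\rho\geq\rho\,\sigma^{-3}.$$
Where $|x|\geq r/2$, the derivatives of $w$ of order at most $4$ are $O(\rho)$, and both claims hold for large $C'$. So we may assume $\beta=1$.

A coordinate derivative of $w$ of order $l\leq k$, which contains $i$ derivatives in $t$, is bounded by $C'\zeta^{4-i}\rho\,\sigma^{1-l+i}$. Note that $\sigma\leq 1$ and $\zeta^4\leq\zeta^3$. Therefore $\nabla^kw$ differs from $\zeta^4D^kV_\rho$ by at most
\begin{equation}\label{err}
C'\rho\,\sigma^{1-k}\sum_{i=1}^4\zeta^{4-i}\sigma^i .
\end{equation}
The leading coefficients of $\Delta^2$ are the Euclidean ones up to $O(\sigma)$. Hence (\ref{err}) with $k=4$ also bounds $|\Delta^2w-\zeta^4\Delta_0^2V_\rho|$. By Young's inequality, for any $\epsilon>0$ and $1\leq i\leq 4$,
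$$\zeta^{4-i}\sigma^i\leq\epsilon\zeta^4+C_\epsilon\sigma^4 .$$
Choosing $\epsilon$ small in terms of $C'$ proves (\ref{der}) and (\ref{bilap}).

\medskip
\noindent{\bf Step 2.} We estimate the scalar curvature. Since $\rho\leq\sigma$, (\ref{der}) gives $|\nabla^2w|\leq 2C_1$ for small $\rho$. So $\frac12\omega'\leq\omega''\leq 2\omega'$ if $\eta$ is small in terms of $n$. It also gives
$$|\nabla^2w||\nabla^4w|+|\nabla^3w|^2\leq 4C_1^2\,\zeta^4\rho\,\sigma^{-3}+C'\rho .$$
Using $\sigma^{-1}\leq\epsilon\sigma^{-3}+C_\epsilon$, we bound the last term of Lemma \ref{expand} by
$$C(n)|\Ric||\nabla^2w|\leq\tfrac1{32}\zeta^4\rho\,\sigma^{-3}+C'\rho .$$
Lemma \ref{expand} and (\ref{bilap}) now yield
$$R(\omega'')-R(\omega')\geq\Big(\frac{\eta}{8}-\frac{\eta}{32}-C_2\eta^2\Big)\zeta^4\rho\,\sigma^{-3}-C'\rho .$$
We fix $\eta=\eta(n)$ so that in addition $C_2\eta\leq\frac1{32}$. Then
$$R(\omega'')\geq R(\omega')-C'\rho .$$

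The same estimates give $|R(\omega'')-R(\omega')|\leq C'\rho\,\sigma^{-3}$. The integral $\int_{|x|<r}(\rho\,\sigma^{-3})^q\,dx$ is $O(\rho^{m-2q})$ if $3q>m$, and it is $O(\rho^q|\log\rho|)$ otherwise. As $2q<m$, it tends to $0$. Finally, $\|w\|_{C^1}\leq C'\rho$, and $|\nabla^2w|\leq C'\rho/\sigma$ is bounded and tends to $0$ locally uniformly off $\gamma$. We conclude that $E(\omega',u)\rightarrow 0$ as $\rho\rightarrow 0$, and Lemma \ref{upper} gives $d_{\omega''}\leq d_{\omega'}+\tau$ for small $\rho$.

\medskip
\noindent{\bf Step 3.} On $\gamma$, the first derivatives of $w$ and $\partial_t^2w$ are $O(\rho)$, while $\partial_1^2w=-\zeta^4$. Since $J\gamma'=e_1$, (\ref{hess}) gives
$$|\gamma'|^2_{\omega''}=1-\frac{\eta}{2}\zeta^4+O(\rho).$$
Integration gives the length estimate for small $\rho$.
\end{proof}

Iterating the lemma, we can shorten an arc by any factor.

\begin{proposition}\label{short}
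For $\theta\in(0,1)$ there is $K=K(n,\theta)$ with the following property. Let $\omega'$ be a K\"ahler metric, $\gamma$ an arc, $U$ an open neighborhood of $\gamma$, and $\tau>0$. Then there is $u\in C_c^\infty(U)$ such that $\omega''=\omega'+\ddbar u$ satisfies
\begin{enumerate}
\item $K^{-1}\omega'\leq\omega''\leq K\omega'$,
\item $L_{\omega''}(\gamma)\leq\theta L_{\omega'}(\gamma)+\tau$,
\item $d_{\omega''}\leq d_{\omega'}+\tau$,
\item $E(\omega',u)\leq\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $k$ with $(1-\eta/2)^{k/2}\leq\theta$. Apply Lemma \ref{step} $k$ times with tolerance $\tau/k$, each time to the metric just obtained, and use (\ref{subadd}). We can take $K=2^k$.
\end{proof}

We have no lower bound for lengths inside $U$ that is good enough to prescribe distances, and shortening too many arcs could collapse $X$. The next proposition avoids this by shortening an arc only when it is currently too far from a base point.

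\begin{proposition}\label{select}
Let $d\in\cD(\omega)$ and $\epsilon>0$. There is a K\"ahler metric $\tilde\omega=\omega+\ddbar\varphi$ with
$$|d_{\tilde\omega}-d|\leq 5\epsilon, \qquad E(\omega,\varphi)\leq\epsilon .$$
If $d\geq c\,d_\omega$ with $c>0$, we can arrange $K^{-1}\omega\leq\tilde\omega\leq K\omega$ with $K=K(n,c)$.
\end{proposition}

\begin{proof}
We divide the argument into three steps.

\medskip
\noindent{\bf Step 1.} We construct $\tilde\omega$. Choose a finite $\epsilon$-dense subset of $(X,d_\omega)$, and list its ordered pairs as $(p_a,q_a)$, $1\leq a\leq M$. Set $\delta=2^{-M}\epsilon/27$. For each $a$ choose a chain $p_a=x^a_0,\dots,x^a_{N_a}=q_a$ as in (\ref{chain}), with $N_a\geq 1$. Put
$$s^a_i=\sum_{l<i}d(x^a_l,x^a_{l+1}), \qquad N=\sum_aN_a, \qquad \tau=\delta/N .$$

For $0\leq i<N_a$ choose an arc $\gamma^a_i$ whose end points lie within $d_\omega$-distance $\tau$ of $x^a_i$ and $x^a_{i+1}$ respectively, and such that
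$$L_\omega(\gamma^a_i)\leq d_\omega(x^a_i,x^a_{i+1})+\tau\leq 2\delta .$$
By general position we may take all these arcs to be disjoint. Choose disjoint open neighborhoods $U^a_i$ of them, such that $\overline{U^a_i}$ lies within $d_\omega$-distance $4\delta$ of $x^a_i$. Fix $\theta\in(0,1)$ with
\begin{equation}\label{theta}
\theta L_\omega(\gamma^a_i)\leq d(x^a_i,x^a_{i+1})+\tau \qquad\textnormal{for all } a,i .
\end{equation}
We can always take $\theta=\tau/(2\delta)$. If $d\geq c\,d_\omega$, we take $\theta=\min(c,\frac12)$ instead.

Starting from $\omega$, we go through the indices $(a,i)$ in lexicographic order. Let $\omega'$ be the current metric when we reach $(a,i)$. If
\begin{equation}\label{rule}
d_{\omega'}\big(p_a,\overline{U^a_i}\big)\geq s^a_i ,
\end{equation}
we call $(a,i)$ {\em active}, and we apply Proposition \ref{short} to $\omega'$, $\gamma^a_i$, $U^a_i$ with tolerance $\tau/N$. Otherwise we leave the metric unchanged. Let $\tilde\omega=\omega+\ddbar\varphi$ be the final metric.

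By (\ref{subadd}), $E(\omega,\varphi)\leq\tau\leq\epsilon$. The modifications have disjoint supports, so $K^{-1}\omega\leq\tilde\omega\leq K\omega$ with $K=K(n,\theta)$. For the same reason, (\ref{theta}) shows that an active arc has length at most $d(x^a_i,x^a_{i+1})+2\tau$ after it is shortened. If $D$ is the distance at some stage and $D'$ the distance at a later stage, then
\begin{equation}\label{mono}
D'\leq D+\tau, \qquad D\leq d_\omega+\tau .
\end{equation}

\medskip
\noindent{\bf Step 2.} We prove the upper bound. Fix $a$ and drop it from the notation, so that the chain runs from $x_0$ to $x_{N_a}$. Let $D_i$ be the distance after the first $i$ links of this chain have been processed.

If $i$ is not active, then (\ref{rule}) fails. Since $\overline{U_i}$ lies within $d_\omega$-distance $5\delta$ of $x_{i+1}$, (\ref{mono}) gives
$$D_{i+1}(x_0,x_{i+1})\leq s_i+5\delta+\tau\leq s_{i+1}+6\delta .$$
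If $i$ is active, we go from $x_0$ to $x_i$ and then follow $\gamma_i$. By (\ref{mono}), each of the two gaps at the ends of $\gamma_i$ costs at most $2\tau$, and
$$D_{i+1}(x_0,x_{i+1})\leq D_i(x_0,x_i)+d(x_i,x_{i+1})+7\tau .$$
By induction $D_i(x_0,x_i)\leq s_i+6\delta+7i\tau\leq s_i+13\delta$. Hence at any stage after this chain has been completed, the distance $D$ satisfies
\begin{equation}\label{up}
D(x_0,x_i)\leq s_i+14\delta, \qquad 0\leq i\leq N_a .
\end{equation}
In particular $d_{\tilde\omega}(p_a,q_a)\leq d(p_a,q_a)+15\delta$ for every $a$. Using the $\epsilon$-density, (\ref{mono}) and $d\leq d_\omega$, we obtain
$$d_{\tilde\omega}\leq d+4\epsilon+17\delta\leq d+5\epsilon .$$

\medskip
\noindent{\bf Step 3.} We prove the lower bound. Again fix $a$. Let $D^-$ and $D^+$ be the distances just before and just after the $a$-th chain is processed. We claim that
\begin{equation}\label{low}
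D^+(x_0,\overline{U_i})\geq s_i \qquad\textnormal{for every active } i .
\end{equation}
This holds just before the modification in $U_i$, by (\ref{rule}). That modification does not change the distance from $x_0$ to $\overline{U_i}$. Now consider a later modification in $U_j$, with $j>i$. A path from $x_0$ to $\overline{U_i}$ which avoids $U_j$ keeps its length. A path which meets $U_j$ has length at least $s_j\geq s_i$, by (\ref{rule}) for $j$. This proves (\ref{low}).

Let $A$ be the union of the sets $\overline{U_i}$ over the active indices of this chain. Take $y\in\overline{U_i}$ and $z\in\overline{U_j}$, with $i\leq j$ active. By (\ref{mono}), (\ref{up}) and (\ref{low}),
$$D^+(y,z)\geq D^+(x_0,z)-D^+(x_0,y)\geq s_j-s_i-19\delta .$$
On the other hand, $d(y,z)\leq s_j-s_i+8\delta$. Therefore
\begin{equation}\label{onA}
D^+\geq d-27\delta \qquad\textnormal{on } A\times A .
\end{equation}

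Suppose that $D^-\geq d-e$ on $X\times X$ for some $e\geq 0$, and consider a minimizing geodesic for $D^+$. If it misses $A$, it has the same length for $D^-$. Otherwise we cut it at its first and last points in $A$. The two outer pieces have the same length for $D^-$, and (\ref{onA}) applies to the middle piece. In both cases the triangle inequality for $d$ gives
$$D^+\geq d-2e-27\delta .$$
Before the first chain we can take $e=0$, because $d\leq d_\omega$. After $M$ chains we get
$$d_{\tilde\omega}\geq d-27(2^M-1)\delta\geq d-\epsilon . \qedhere$$
\end{proof}

It remains to prove the converse, which holds in every dimension.

\begin{proposition}\label{necessary}
If K\"ahler metrics $\omega_j$ converge to $\omega$ as currents and $d_{\omega_j}\rightarrow d$ uniformly, then $d\in\cD(\omega)$.
\end{proposition}

\begin{proof}
Clearly $d$ is a continuous pseudometric. Fix $y\in X$ and let $f_j=d_{\omega_j}(y,\cdot)$ and $f=d(y,\cdot)$. For a smooth vector field $v$ and a smooth function $\chi\geq 0$,
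$$\int_X\chi\,|df_j(v)|^2\,\omega^n\leq\int_X\chi\,\omega_j(v,Jv)\,\omega^n\longrightarrow\int_X\chi\,|v|_\omega^2\,\omega^n .$$
Thus $f_j$ is bounded in $W^{1,2}$ and converges weakly to $f$. By lower semicontinuity, $|df|_\omega\leq 1$ almost everywhere. So $f$ is $1$-Lipschitz, and $d\leq d_\omega$.

To see that $d$ is intrinsic, fix $y,z\in X$ and $\delta>0$. Choose closed sets $B_1,\dots,B_k$ of $d_\omega$-diameter at most $\delta$ whose interiors cover $X$. Let $c:[0,1]\rightarrow X$ be a minimizing $\omega_j$-geodesic from $y$ to $z$. Set $t_0=0$. Given $t_i<1$, choose a set $B_l$ containing $c(t_i)$ in its interior, and let $t_{i+1}$ be the last time at which $c$ lies in $B_l$. No set is used twice, so $t_N=1$ for some $N\leq k$. The points $x_i=c(t_i)$ satisfy $d_\omega(x_i,x_{i+1})\leq\delta$ and
$$\sum_id(x_i,x_{i+1})\leq d(y,z)+(k+1)\sup|d_{\omega_j}-d| .$$
Since $k$ does not depend on $j$, this gives (\ref{chain}) for large $j$.
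\end{proof}

To obtain (1)--(4) of Theorem \ref{main2}, apply Proposition \ref{select} with $\epsilon=1/j$, with $p=j$, and with exponents $q=q_j$ increasing to $n-\frac12$. The last assertion of the theorem is Proposition \ref{necessary}.

\section{Proof of Theorem \ref{main3}}

In this section $n\geq 2$ and $m=2n-1\geq 3$. We replace the error $E$ by
$$E'(\omega',u)=\sup_X\left|\log\frac{(\omega'+\ddbar u)^n}{(\omega')^n}\right| ,$$
which also satisfies (\ref{subadd}). The local model is now a harmonic quadratic polynomial with a logarithmic cut-off, as in the classical example showing that $\Delta u$ does not control $D^2u$ in the uniform norm.

\begin{proposition}\label{short2}
Proposition \ref{short} holds for all $n\geq 2$ with $E'$ in place of $E$.
\end{proposition}

\begin{proof}
Fix a smooth function $\chi$ on $\mathbb{R}$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For $\eta\in(0,1)$, let
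$$V(x)=-\tfrac12(x_1^2-x_2^2)\,\chi(\eta\log|x|).$$
Then $V\in C_c^\infty(\mathbb{R}^m)$ and
$$\partial_1^2V(0)=-1, \qquad |D^2V|\leq C, \qquad |\Delta_0V|\leq C\eta .$$
Here and below $C$ depends only on $n$. In the coordinates of Lemma \ref{step}, let $w=\zeta(t)^4\rho^2V(x/\rho)$ and $\omega''=\omega'+\eta\ddbar w$. For fixed $\eta$, the function $w$ is supported where $|x|=O(\rho)$, and
$$\nabla^2w=\zeta^4(D^2V)(x/\rho)+O(\rho).$$
Hence, if $\eta$ is small in terms of $n$ and then $\rho$ is small,
$$e^{-C\eta}\omega'\leq\omega''\leq e^{C\eta}\omega', \qquad E'(\omega',\eta w)\leq C\eta^2 .$$
The second estimate uses $\log\big((\omega'')^n/(\omega')^n\big)=\frac{\eta}{2}\Delta w+O(\eta^2|\nabla^2w|^2)$. As in Step 3 of Lemma \ref{step}, the length of $\gamma$ is multiplied by at most $(1-\eta/2)^{1/2}$, up to an arbitrarily small additive error. By Lemma \ref{upper}, distances increase by an arbitrarily small amount.

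Repeat this $k=\lceil 4\eta^{-1}\log(1/\theta)\rceil$ times, with additive errors $\tau/k$. Since $(1-\eta/2)^{k/2}\leq\theta$, we get (2) and (3). Let $\Lambda=4\log(1/\theta)+1$, so that $k\eta\leq\Lambda$. Then (1) holds with $K=e^{C\Lambda}$. The total error $E'$ is at most $C\Lambda\eta$, and so (4) holds if $\eta$ was chosen small enough.
\end{proof}

The next lemma will be used again in section 4.

\begin{lemma}\label{L1}
Let $\omega_j\in[\omega]$ be K\"ahler metrics with $\omega_j^n/\omega^n\rightarrow 1$ in $L^1(X,\omega)$. Then $\omega_j\rightarrow\omega$ in $L^1$.
\end{lemma}

\begin{proof}
Let $f_j=\omega_j^n/\omega^n$. Then $f_j^{1/n}\rightarrow 1$ in $L^1$, and $\int_X\tr_\omega\omega_j\,\omega^n=n\int_X\omega^n$. So the nonnegative function $\tr_\omega\omega_j-nf_j^{1/n}$ tends to $0$ in $L^1$. Any subsequence has a further subsequence along which, almost everywhere, $f_j\rightarrow 1$ and $\tr_\omega\omega_j\rightarrow n$. By the equality case of the arithmetic-geometric mean inequality, $\omega_j\rightarrow\omega$ almost everywhere along it. The traces converge in $L^1$ and dominate $|\omega_j|_\omega$, so the forms converge in $L^1$ as well.
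\end{proof}

The proof of Proposition \ref{select} used only Proposition \ref{short}, the subadditivity of the error, and general position for arcs. It therefore applies with $E'$ when $n\geq 2$, and every $d\in\cD(\omega)$ is a limit of the required kind. The opposite implication follows from Lemma \ref{L1} and Proposition \ref{necessary}. This proves Theorem \ref{main3}.

\section{Proof of Theorem \ref{main1} and its corollaries}

Let $(X,\omega)$ be a compact Ricci-flat K\"ahler manifold, and let $\mu=\omega^n/\int_X\omega^n$. We use two classical results.

The first is Yau's theorem \cite{Y}: every smooth positive volume form of total mass $\int_X\omega^n$ is the volume form of a K\"ahler metric in $[\omega]$. The second is due to Tian \cite{T}: there are $\alpha\in(0,1]$ and $C_0>0$ such that every K\"ahler potential $\psi$ for $\omega$ with $\sup_X\psi=0$ satisfies
\begin{equation}\label{alpha}
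\int_X(-\psi)\,d\mu\leq C_0, \qquad \int_Xe^{-\alpha\psi}\,d\mu\leq C_0 .
\end{equation}

The following estimate is proved by comparison with an auxiliary Monge-Amp\`ere equation, a technique of Chen-Cheng \cite{CC} and Guo-Phong-Tong \cite{GPT}. For tori it should be compared with \cite{CL}.

\begin{proposition}\label{volume}
There is $C=C(X,\omega)$ such that every K\"ahler metric $\omega'\in[\omega]$ with $R(\omega')\geq-\epsilon$ and $0<\epsilon\leq\alpha^2$ satisfies
$$\int_X\left|\frac{(\omega')^n}{\omega^n}-1\right|d\mu\leq C\sqrt\epsilon .$$
\end{proposition}

\begin{proof}
Write $\omega'=\omega+\ddbar\varphi$ with $\sup_X\varphi=0$. Let
$$F=\log\frac{(\omega')^n}{\omega^n}, \qquad \mu'=e^F\mu, \qquad A=\sqrt\epsilon .$$
Then $\mu'$ is a probability measure, and $\int_XF\,d\mu\leq 0$ by Jensen's inequality. Since $\Ric(\omega')=-\ddbar F$, the hypothesis reads $\tr_{\omega'}\ddbar F\leq A^2$. We claim that the closed set $P=\{F+A\varphi\leq C_0A\}$ satisfies
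\begin{equation}\label{massP}
\mu'(P)\geq e^{-A}.
\end{equation}

Suppose not. Then there is a smooth function $\chi\geq 0$, equal to $1$ on $P$, with $\int_X\chi\,d\mu'<e^{-A}$. The function
$$h=e^A\chi+1-e^A\int_X\chi\,d\mu'$$
is positive, has $\int_Xh\,d\mu'=1$, and satisfies $h>e^A$ on $P$. By Yau's theorem we can solve
$$(\omega+\ddbar\psi)^n=h\,(\omega')^n, \qquad \sup_X\psi=0 .$$
Let $x_0$ be a minimum point of $G=F+A(\varphi-\psi)$. By the arithmetic-geometric mean inequality, at $x_0$ we have
$$0\leq\tr_{\omega'}\ddbar G\leq A^2+nA\big(1-h^{1/n}\big).$$
So $h(x_0)\leq(1+A/n)^n\leq e^A$, and $x_0\notin P$. On the other hand, $\varphi\leq 0$, $\psi\leq 0$ and (\ref{alpha}) give
$$(F+A\varphi)(x_0)\leq G(x_0)\leq\int_XG\,d\mu\leq C_0A ,$$
so that $x_0\in P$. This contradiction proves (\ref{massP}).

It follows that
$$\int_X(e^F-1)_+\,d\mu\leq\mu'(X\setminus P)+\int_X\big(e^{A(C_0-\varphi)}-1\big)\,d\mu .$$
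The first term is at most $1-e^{-A}\leq A$. By convexity, $e^{As}-1\leq(A/\alpha)e^{\alpha s}$ for $s\geq 0$, and so the second term is at most $CA$ by (\ref{alpha}). The proposition follows, because $e^F-1$ has mean zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The implication (2)$\Rightarrow$(1) is Theorem \ref{main2}. If (1) holds, then $\omega_j\rightarrow\omega$ in $L^1$ by Proposition \ref{volume} and Lemma \ref{L1}. Hence $d\in\cD(\omega)$ by Proposition \ref{necessary}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $d_{\omega_j}\rightarrow d$ uniformly, then $(X,d_{\omega_j})$ converges to $X/d$ in the Gromov-Hausdorff topology. The sequences given by Theorem \ref{main2} converge to $\omega$ in $L^{np}$, so their volume densities are bounded in $L^p$. Thus every $X/d$ with $d\in\cD(\omega)$ occurs.

For the converse we use Ko{\l}odziej's H\"older estimate for potentials \cite{K}, together with Li's estimate of distances by potentials \cite{Li}. They give the following statement. For $p>1$ and $B>0$ there are $C,\kappa>0$ such that every K\"ahler metric $\omega'\in[\omega]$ with $\|(\omega')^n/\omega^n\|_{L^p}\leq B$ satisfies $d_{\omega'}\leq C\,d_\omega^{\,\kappa}$. So for any sequence as in the corollary, the functions $d_{\omega_j}$ are uniformly bounded and equicontinuous. A subsequence converges uniformly, and its limit lies in $\cD(\omega)$ by Theorem \ref{main1}.
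\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $\omega$ be any K\"ahler metric on $X$. For large $\lambda$ we have $d_g\in\cD(\lambda\omega)$, and $R(\lambda\omega)=\lambda^{-1}R(\omega)$. Given $j$, choose $\lambda$ so that also $R(\lambda\omega)\geq-1/(2j)$. Theorem \ref{main2} then provides a K\"ahler metric $\omega_j$ with $R(\omega_j)\geq-1/j$ and $|d_{\omega_j}-d_g|\leq 1/j$.

If $R(\omega)>0$, we fix one $\lambda$ with $d_g\in\cD(\lambda\omega)$. We have $d_g\geq c\,d_{\lambda\omega}$ for some $c>0$. So the sequence given by Theorem \ref{main2} is uniformly equivalent to $\lambda\omega$, and it has positive scalar curvature for all large $j$.
\end{proof}

\end{document}
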